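\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prob}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ddc}{dd^c}
\newcommand{\db}{\bar\partial}
\newcommand{\hh}{\widehat h}

\title[K\"ahler classes and higher Morse integrals]{On the characterization of K\"ahler classes by higher Morse integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q15, 32J25, 32U05}
\keywords{K\"ahler cone, holomorphic Morse inequalities, asymptotic cohomology, Seshadri constant}

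\begin{document}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold. Demailly extended the asymptotic cohomology of line bundles to transcendental classes by means of functions $\hh^q$ on $H^{1,1}(X,\mathbb R)$, defined as infima of Morse integrals. We prove that a class is K\"ahler if and only if the $\hh^q$ with $q>0$ vanish near it. This is the transcendental version of the ampleness criterion of de Fernex--K\"uronya--Lazarsfeld. In fact, $\alpha$ is K\"ahler as soon as $\hh^q(\alpha-q\omega)=0$ for one K\"ahler class $\omega$ and all $q>0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a connected compact complex manifold of dimension $n$ with a K\"ahler form $\omega$, whose class is also written $\omega$. For a smooth closed real $(1,1)$-form $u$, let $X(u,q)$ be the set where $u$ is nondegenerate with exactly $q$ negative eigenvalues. Following Demailly \cite{Dem10,Dem11}, for $\alpha\in H^{1,1}(X,\mathbb R)$ we put
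\[
I_q(u):=\int_{X(u,q)}(-1)^qu^n,\qquad
\hh^q(\alpha):=\inf\{I_q(u): u\in\alpha\text{ smooth}\}.
\]
If $L$ is a holomorphic line bundle, the holomorphic Morse inequalities \cite{Dem85} give
\begin{equation}\label{eq:morse}
\limsup_{k\to\infty}\frac{n!}{k^n}\dim H^q(X,L^k)\leq\hh^q(c_1(L)).
\end{equation}
On a projective variety, de Fernex--K\"uronya--Lazarsfeld \cite{dFKL07} proved an asymptotic form of Serre's criterion: given an ample $A$, the bundle $L$ is ample if and only if the left side of \eqref{eq:morse}, extended by homogeneity, vanishes at $L-tA$ for all $q>0$ and all small rational $t\geq0$.

This paper concerns the transcendental form of that criterion. We do not claim the question as ours; we recall it being raised by Tosatti, but have no precise reference.

\begin{prob}\label{prob:1}
Suppose that $\hh^q(\alpha-t\omega)=0$ for all $q>0$ and all small $t\geq0$. Is $\alpha$ a K\"ahler class?
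\end{prob}

For rational classes on a projective manifold, a positive answer follows from \cite{dFKL07} and \eqref{eq:morse}. For a transcendental class there are no cohomology groups to mediate between the different forms which make the different integrals $I_q$ small. Moreover, $X$ may contain no hypersurface on which to argue by induction.

Recent progress on transcendental classes concerns the indices $0$ and $1$. The Morse inequality for a difference of nef classes, conjectured in \cite{BDPP13}, was proved by Witt Nystr\"om \cite{WN19} on projective manifolds and by Tosatti \cite{Tos26} on all compact K\"ahler manifolds. Together with \cite{Dem11}, it identifies $\hh^0$ with the volume. Liu--Ma--Marinescu--Qin \cite{LMMQ26} proved $I_0(u)-I_1(u)\leq I_0(v)$ for cohomologous $u,v$ in several cases, including projective manifolds and threefolds, and in general under a nonvanishing hypothesis. These results detect bigness, whereas Problem~\ref{prob:1} involves every index.

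We solve Problem~\ref{prob:1} on every compact K\"ahler manifold. Only one vanishing is needed in each degree, as in Castelnuovo--Mumford regularity. Write $\varepsilon(\cdot,x)$ for the Seshadri constant at $x$.

\begin{thm}\label{thm:main}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$ and let $\alpha\in H^{1,1}(X,\mathbb R)$. Assume that
\[
\hh^q(\alpha-q\omega)=0\qquad(1\leq q\leq n).
\]
Then $\alpha$ is a K\"ahler class, and $\varepsilon(\alpha,x)\geq\varepsilon(\omega,x)$ for every $x\in X$.
\end{thm}

Rescaling $\omega$ yields the following description of the K\"ahler cone.

\begin{thm}\label{thm:serre}
For $\alpha\in H^{1,1}(X,\mathbb R)$ the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\alpha$ is K\"ahler;
\item $\hh^1,\dots,\hh^n$ vanish on a neighborhood of $\alpha$;
\item $\hh^q(\alpha-t\omega)=0$ for all $q>0$ and all small $t>0$.
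\end{enumerate}
\end{thm}

We also obtain a quantitative statement, which bounds Boucksom's minimal multiplicities $\nu(\alpha,x)$.

\begin{thm}\label{thm:mult}
Let $\alpha\in H^{1,1}(X,\mathbb R)$, $x\in X$, and
\[
S:=\sum_{q=1}^n\binom nq\hh^q(\alpha-q\omega).
\]
If $S<\varepsilon(\omega,x)^n$, then $\alpha$ is pseudoeffective and $\nu(\alpha,x)^n\leq S$.
\end{thm}

\begin{rem}
We work on Stein open sets with complement of small capacity, where $k\alpha$ is the class of a holomorphic line bundle up to a bounded error. The idea of replacing an ample divisor by a current with small support goes back to \cite{WN19,McC25,Tos26}, and complements of divisors are used in \cite{LMMQ26} to remove the $(0,2)$-part of the curvature. On our open sets we run a Koszul argument of the type familiar from \cite[Lecture 14]{Mum66}. Cohomology groups carry no information there. We replace their vanishing by solvability with a controlled primitive and an exponentially small error (Proposition~\ref{prop:solve}). This allows a different representative in each degree, and it needs no uniform control of the open sets.
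\end{rem}

\section{Preliminaries}

We set $\ddc=\frac{i}{2\pi}\partial\db$. A metric with local weight $\varphi$, that is $|\cdot|^2e^{-\varphi}$, has curvature $\ddc\varphi$, and $\log|z|^2$ has Lelong number $1$. We write $\PSH(X,u)$ for the quasi-psh functions $V\not\equiv-\infty$ with $u+\ddc V\geq0$. Integrals of functions are taken against $\omega^n$. Every coordinate ball is assumed relatively compact in a larger one.

The following known results will be used.

\begin{enumerate}[label=(\roman*)]
\item (H\"ormander's estimate, see \cite{Dem82}.) There is $C_X>0$ with the following property. Let $G\subset X$ be a Stein open set, and let $L$ be a holomorphic line bundle on $G$ with a possibly singular metric of curvature at least $C_X\omega$. Then every $\db$-closed $L$-valued $(0,1)$-form $f$ in $L^2$ equals $\db v$ with $\|v\|\leq\|f\|$.

\item For a pseudoeffective class $\alpha$, put
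\[
\nu(\alpha,x):=\sup_{t>0}\ \inf\{\nu(T,x):0\leq T\in\alpha+t\omega\}.
\]
This does not depend on $\omega$, and $\alpha$ is nef if and only if $\nu(\alpha,\cdot)\equiv0$ \cite[\S3]{Bou04}. If $\nu(\alpha,\cdot)$ vanishes on a set $Z$, then each $\alpha+t\omega$, $t>0$, contains a K\"ahler current with analytic singularities and no pole on $Z$. This is Demailly's regularization \cite{Dem92} applied to a current with minimal singularities in $\alpha+t\omega/2$.

\item Let $\mu\colon\widetilde X\to X$ be the blow-up at $x$, with exceptional divisor $E$. For nef $\alpha$, one defines $\varepsilon(\alpha,x):=\sup\{c\geq0:\mu^*\alpha-cE\text{ is nef}\}$. We have $\varepsilon(\omega,x)>0$, and $\mu^*\omega-cE$ is K\"ahler for $0<c<\varepsilon(\omega,x)$. For such $c$ there is therefore $g\leq0$, smooth off $x$, such that $\omega+\ddc g$ is a K\"ahler current and $g=c\log|z|^2+O(1)$ near $x$.

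\item A nef class $\alpha$ is K\"ahler if $\int_Y\alpha^{\dim Y}>0$ for every irreducible analytic set $Y\subset X$ of positive dimension \cite{DP04}.
\end{enumerate}

For forms and weights depending on an integer $k$, the symbol $O(1)$ denotes a sequence bounded in $C^\infty_{\rm loc}$.

\begin{lem}\label{lem:bundle}
Let $u$ be a smooth closed real $(1,1)$-form on $X$ and let $U\subset X$ be a Stein open set. There are Hermitian holomorphic line bundles $L_k$ on $U$ with curvature $ku+O(1)$. If $u=\ddc\rho$ on a coordinate ball $B\subset X$, then $L_k$ has a holomorphic frame on $B\cap U$ with weight $k\rho+O(1)$.
\end{lem}

\begin{proof}
Fix closed real $2$-forms representing a basis of the integral lattice of $H^2(X,\mathbb R)$. For some combination $r_k$ of them with coefficients in $[0,1)$, the form $ku+r_k$ is the Chern form of a unitary connection on a smooth line bundle $L_k$ over $X$. The form $r_k^{0,2}$ is $\db$-closed, hence $\db$-exact on $U$. Adding to the connection an imaginary $1$-form on $U$, chosen linearly in $r_k$, we make its curvature of type $(1,1)$. This defines the holomorphic structure.

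In a suitable unitary frame $e$ on $B$, the $(0,1)$-part of the new connection is $\db+\frac k2\db\rho+\beta_k$, where $\beta_k$ is $\db$-closed on $B\cap U$ and linear in $r_k$. As $B\cap U$ is Stein, $\beta_k=\db\lambda_k$ with $\lambda_k$ linear in $r_k$. The required frame is $\exp(-k\rho/2-\lambda_k)\,e$.
\end{proof}

\section{Patching lemma for flat potentials}

This section constructs the Stein open sets. For a K\"ahler form $\vartheta$, let $\mathcal F(\vartheta)$ be the set of continuous functions $w\colon X\to[0,\infty)$ such that
\[
\vartheta+\ddc w=0\quad\text{on }\{w>0\}.
\]
Such a function is smooth on $\{w>0\}$. It belongs to $\PSH(X,\vartheta)$, since the submean inequality is clear at its zeros. For $a\geq0$ the set $\{w>a\}$ is Stein, with strictly psh exhaustion $-\log(w-a)$.

We first approximate $w$ locally, by the cut-off method of Duval--Sibony \cite{DS95}. Real exponents are included in order to match the periods exactly.

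\begin{lem}\label{lem:local}
Let $w\in\mathcal F(\vartheta)$ and $\eta>0$. Let $B'\Subset B$ be concentric coordinate balls, with $\vartheta=\ddc\rho$ near $\overline B$. There are holomorphic functions $g_0,\dots,g_b$ on $B'$ with $|g_i|\leq1$ and, for every large $m$, a function $f_m\in\mathcal O(B')$ and numbers $a_i\in[1,2)$ with the following properties. First,
\begin{equation}\label{eq:upper}
|f_m|^2\leq e^{m(\rho+\max\{w,3\eta\}+\eta)}\quad\text{on }B'.
\end{equation}
Second, on $B'\cap\{w>5\eta\}$ the function $\ell:=\frac1m\log\bigl(|f_m|^2\prod_i|g_i|^{2a_i}\bigr)-\rho$ satisfies
\begin{equation}\label{eq:close}
\ell=w+\tfrac2m\re h_m,\qquad |h_m|^2\leq Ce^{m(4\eta-w)},
\end{equation}
where $h_m$ is holomorphic and $C$ is independent of $m$.
\end{lem}

\begin{proof}
Put $v:=w+\rho$. We start with a general construction. Let $a>0$, and let $B_2\Subset B_1\Subset B$ be concentric balls. Suppose that $F_m$ are holomorphic on $B_1\cap\{w>a\}$, with $\log|F_m|^2-mv$ uniformly bounded. Let $\zeta$ be a smooth cut-off function of $w$, equal to $0$ for $w\leq2a$ and to $1$ for $w\geq3a$. By (i) there is $f_m\in\mathcal O(B_1)$ with
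\[
\int_{B_1}|f_m-\zeta F_m|^2e^{-m\rho}\leq\int_{B_1}|F_m\db\zeta|^2e^{-m\rho}\leq Ce^{3ma}.
\]
Apply the mean value inequality on balls of a fixed radius, on which $\rho$ and $w$ oscillate by less than $a/4$. For large $m$ we get on $B_2$
\[
|f_m|^2\leq e^{m(\rho+\max\{w,3a\}+a)},\qquad
|f_m-F_m|^2\leq e^{m(\rho+4a)}\ \text{ where }w>5a.
\]
Thus $f_m=F_me^{h_m}$ on $B_2\cap\{w>5a\}$, with $|h_m|^2\leq Ce^{m(4a-w)}$.

Now choose concentric balls $B'\Subset B_3\Subset B_2\Subset B_1\Subset B$. For a generic $a'\in(0,\eta/6)$, the Stein set $W:=B\cap\{w>a'\}$ is the interior of a compact manifold with corners. Since $H^1(W,\mathcal O)=0$, there are $G_1,\dots,G_b\in\mathcal O^*(W)$ whose winding classes form a basis of $H^1(W,\mathbb Z)$. The function $v$ is pluriharmonic on $W$. Hence for each $m$ there are $t_i=t_i(m)\in[0,1)$ and $\Phi_m\in\mathcal O^*(W)$ with
\[
mv+\sum_{i=1}^bt_i\log|G_i|^2=\log|\Phi_m|^2.
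\]
Apply the construction with $a=\eta/6$ to $\Phi_m,\Phi_mG_1,\dots,\Phi_mG_b$, and fix one large value of $m$. We obtain $g_0,\dots,g_b\in\mathcal O(B_1)$ without zeros on $W':=B_2\cap\{w>5\eta/6\}$, such that $g_i/g_0$ and $G_i$ have the same winding class on $W'$. Rescale them so that $|g_i|\leq1$ on $B_2$.

For arbitrary $m$, take $a_i\in[1,2)$ with $a_i\equiv-t_i(m)$ for $i\geq1$ and $a_0\equiv\sum t_i(m)$ modulo $\mathbb Z$. Then $mv-\sum a_i\log|g_i|^2$ has integral periods on $W'$, so it equals $\log|F_m|^2$ with $F_m\in\mathcal O^*(W')$. The functions $\log|g_i|$ are bounded on $B_3\cap\{w>\eta\}$. The construction, applied to $F_m$ with $a=\eta$ and the balls $B'\Subset B_3$, gives the lemma.
\end{proof}

\begin{lem}\label{lem:patch}
Let $\chi\geq0$ be smooth with compact support in a coordinate ball $B$, and assume that $\vartheta-(n+1)\ddc\chi>0$. For every $w\in\mathcal F(\vartheta)$ and $\eta>0$ there is $w'\in\mathcal F(\vartheta-\ddc\chi)$ such that
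\[
w'\geq w+\chi-13\eta\quad\text{on }\{w\geq12\eta\}.
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:local} with $B'\supset\supp\chi$. Below, $m$ is large and constants are independent of $m$. Choose $\theta\in C_c^\infty(B')$ equal to $1$ on an open neighborhood $N$ of $\supp\chi$. By \eqref{eq:close} we may define, on $W:=\{w>6\eta\}\cup N$,
\[
\widetilde w:=\begin{cases}w+\frac2m\re(\theta h_m)&\text{on }\{w>6\eta\},\\ \ell&\text{on }N,\end{cases}
\qquad
\beta:=\begin{cases}h_m\db\theta&\text{on }\{w>6\eta\},\\0&\text{on }N.\end{cases}
\]
By \eqref{eq:upper} and \eqref{eq:close},
\begin{equation}\label{eq:wtilde}
\widetilde w\leq\max\{w,3\eta\}+\eta\quad\text{on }W.
\end{equation}
Put $\Theta:=\widetilde w+(n+1)\chi$ and $G:=\{y\in W:\Theta(y)>8\eta\}$. By \eqref{eq:wtilde}, $G$ lies in the compact subset $\supp\chi\cup\{w\geq7\eta\}$ of $W$. Cauchy's estimates show that $\theta h_m\to0$ in $C^2$ on $\{w\geq7\eta\}$, so $\ddc\widetilde w=-\vartheta+o(1)$ uniformly on $G$. Thus $-\ddc\Theta$ is bounded below on $G$ by a fixed K\"ahler form, and $G$ is Stein with exhaustion $-\log(\Theta-8\eta)$.

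The form $\beta$ is $\db$-closed, and $\chi=0$ on its support. By (i) and \eqref{eq:close}, there is $\xi$ on $G$ with
\begin{equation}\label{eq:xi}
\db\xi=\beta,\qquad\int_G|\xi|^2e^{m\Theta}\leq Ce^{4m\eta}.
\end{equation}
We claim that $|\xi|\leq1$ on the compact set $Z:=\{\widetilde w+\chi\geq11\eta\}\subset G$.

Let $y\in Z$. If $w(y)\geq9\eta$, a ball of fixed radius about $y$ lies in $G\cap\{w>6\eta\}$. On it $\xi-\theta h_m$ is holomorphic, and its $L^2$ norm tends to $0$ by \eqref{eq:close} and \eqref{eq:xi}. The claim follows in this case.

If $w(y)<9\eta$, then $\widetilde w(y)\leq10\eta$ by \eqref{eq:wtilde}, so $y\in\supp\chi$. On a ball of fixed radius about $y$, contained in $N$, the functions
\[
f_me^{-m(\rho(y)+11\eta)/2},\ g_0,\ \dots,\ g_b
\]
are bounded by $1$. Put $R:=e^{m(\ell(y)-11\eta)}\leq e^{-m\eta}$. Since $a_i\geq1$, each of these functions has modulus at least $\sqrt R$ at $y$. By Cauchy's estimates, each keeps at least half of its modulus at $y$ on the ball of radius $\sqrt R/C$ about $y$. On this ball $m\Theta\geq m\Theta(y)-C$. In particular the ball lies in $G$, and $\xi$ is holomorphic on it. Therefore
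\[
|\xi(y)|^2\leq CR^{-n}e^{m(4\eta-\Theta(y))}
=Ce^{m((11n+4)\eta-(n+1)(\ell+\chi)(y))}\leq Ce^{-7m\eta},
\]
which proves the claim.

Define
\[
w':=\max\bigl\{\widetilde w-\tfrac2m\re\xi+\chi-12\eta,\ 0\bigr\}\ \text{ on }Z,\qquad w':=0\ \text{ on }X\setminus Z.
\]
The first entry is negative near $\partial Z$, so $w'$ is continuous. Since $\db\xi=\beta$, we have $\ddc(\widetilde w-\frac2m\re\xi)=-\vartheta$ on $G$. Hence $w'\in\mathcal F(\vartheta-\ddc\chi)$. On $\{w\geq12\eta\}$ we have $\widetilde w=w+o(1)$, so this set lies in $Z$ and the stated lower bound holds.
\end{proof}

\begin{prop}\label{prop:barrier}
Every $x\in X$ has a neighborhood $K$ and a constant $C_0$ with the following property. For arbitrarily large $M$ there is a continuous $\psi\colon X\to[-M,0]$ such that
\[
\psi\geq-C_0\ \text{ on }K,\qquad \ddc\psi=-\omega\ \text{ on }U:=\{\psi>-M\}.
\]
In particular, the sets $\{\psi>a\}$ with $a\geq-M$ are Stein.
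\end{prop}

\begin{proof}
Take a local potential $\rho$ of $\omega$ with a strict minimum $0$ at $x$. For small $a>0$, the function $\max\{a-\rho,0\}$, extended by zero, belongs to $\mathcal F(\omega)$, cf.\ \cite[Proposition 2.1]{Tos26}. It is positive on a closed ball $K'$ about $x$.

Fix a partition of unity $\chi_1,\dots,\chi_N$ subordinate to coordinate balls. Fix $c>0$ so small that all the forms
\[
\vartheta_j:=\omega-c\,\ddc(\chi_1+\dots+\chi_j),\qquad \vartheta_{j-1}-(n+1)c\,\ddc\chi_j
\]
are positive. Note that $\vartheta_0=\vartheta_N=\omega$. Let $w\in\mathcal F(\omega)$ be positive on $K'$. Applying Lemma~\ref{lem:patch} to $c\chi_1,\dots,c\chi_N$ in turn, with $\eta$ small, we obtain an element of $\mathcal F(\omega)$ which is at least $w+c/2$ on $K'$. Since $c$ does not depend on $w$, iteration gives $w\in\mathcal F(\omega)$ with $\min_{K'}w$ arbitrarily large.

Put $M:=\max_Xw$ and $\psi:=w-M$. As $\psi\in\PSH(X,\omega)$ has maximum $0$, its $L^1$ norm is bounded independently of $M$. The function $\psi+\rho$ is pluriharmonic inside $K'$, so it is uniformly bounded on a smaller ball $K$.
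\end{proof}

\section{Solvability with an exponentially small error}

Here we turn bounds on Morse integrals into approximate solutions of a $\db$-equation. Fix $\tau>0$. Fix $M,\psi,U$ as in Proposition~\ref{prop:barrier}, with $M>6$ and $2e^{-\tau M/2}<1$. Put
\[
\Omega:=\{\psi>-M+2\},\qquad \|f\|_s^2:=\int_\Omega|f|^2e^{ks\psi}\quad(0\leq s\leq\tau).
\]
These norms decrease with $s$. The factor $e^{ks\psi}$ adds $ks\omega$ to the curvature.

The next lemma is Demailly's spectral estimate \cite{Dem85}. We need it uniformly in $s$, so we recall Berman's scaling proof \cite{Ber04}.

\begin{lem}\label{lem:count}
Let $L_k$ be Hermitian holomorphic line bundles on $U$ with curvature $ku+O(1)$. Let $Z\subset\Omega$ be compact, $\lambda>0$, and $A>\max_{0\leq s\leq\tau}I_q(u+s\omega)$. For all large $k$ and all $s\in[0,\tau]$, the inequality
\[
\lambda\|f\|_s^2\leq\|\db f\|_s^2+\|\db^*_sf\|_s^2
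\]
holds on a subspace of codimension at most $Ak^n/n!$ in the space of $L_k$-valued $(0,q)$-forms of class $W^{1,2}$ supported in $Z$.
\end{lem}

\begin{proof}
Suppose not. By the min-max principle there are, along a subsequence, numbers $s_k\to s$ and spaces $\mathcal H_k$ of such forms, of dimension greater than $Ak^n/n!$, on which the reverse inequality holds. Choose a smoothly bounded open set $Z\subset\Omega'\Subset\Omega$. Let $(e_i)$ be an orthonormal basis of the sum of the Dirichlet eigenspaces of the $\db$-Laplacian on $\Omega'$, for the norm $\|\cdot\|_{s_k}$, with eigenvalues at most $\sqrt k$. A unit vector of $\mathcal H_k$ has projection of squared norm at least $1-\lambda/\sqrt k$ on this sum. Bessel's inequality gives
\[
(1-\lambda/\sqrt k)\dim\mathcal H_k\leq\int_Zb_k,\qquad b_k:=\sum_i|e_i|^2e^{ks_k\psi}.
\]
Fix $y\in Z$ and dilate coordinates centered at $y$ by $\sqrt k$. In suitable holomorphic frames the weights converge in $C^\infty_{\rm loc}(\mathbb C^n)$ to the Hermitian quadratic form defined by $(u+s\omega)(y)$. For a rescaled unit vector $f$ in the span of the $e_i$, the rescaled Laplacian satisfies $\|\Box^jf\|\leq k^{-j/2}$ for all $j$. Interior elliptic estimates show that $b_k\leq Ck^n$ on $Z$, and that such forms $f$ subconverge to harmonic forms of the model of $L^2$ norm at most $1$. Applying this to the forms which maximize each coefficient at $y$, we bound $\limsup k^{-n}b_k(y)$ by the Bergman function of the model. By \cite[\S4]{Ber04}, this means that
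\[
\limsup_k k^{-n}b_k\,\omega^n\leq\frac1{n!}\mathbf 1_{X(u+s\omega,q)}\,|(u+s\omega)^n|.
\]
Fatou's lemma now gives $A\leq I_q(u+s\omega)$, a contradiction.
\end{proof}

For $1\leq p\leq n$, let $F_p$ be the orthogonal sum of $\binom np$ copies of a Hermitian holomorphic line bundle on $U$ with curvature $ku_p+O(1)$. Let $\iota\colon F_p\to F_{p-1}$, $p\geq2$, be holomorphic maps on $\Omega$ with $\iota^2=0$ and $|\iota|\leq1$. All these data depend on $k$. Extend $\iota$ to forms so that it anticommutes with $\db$. Put
\[
\mathcal C^j:=\bigoplus_{p=1}^nL^2_{0,p+j}(\Omega,F_p),\qquad (Df)_p:=\db f_p+\iota f_{p+1},
\]
where $f_{n+1}=0$. We give $D\colon\mathcal C^j\to\mathcal C^{j+1}$ its maximal domain. Then $D$ is closed and $D^2=0$.

\begin{prop}\label{prop:solve}
Let $\delta>\delta_0>0$ satisfy
\begin{equation}\label{eq:delta}
\sum_{p=1}^n\binom np\max_{0\leq s\leq\tau}I_p(u_p+s\omega)<\delta_0^n,
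\end{equation}
and put $\Lambda:=\frac12\tau M(1-\delta_0^n/\delta^n)$. Let $k$ be large. Then every subspace $\mathcal E\subset\mathcal C^0\cap\ker D$ of finite dimension at least $\delta^nk^n/n!$ contains an element $f\neq0$ for which there is $a\in\mathcal C^{-1}$ with
\[
\|a\|_\tau\leq k\|f\|_0,\qquad\|f-Da\|_\tau^2\leq2^ke^{-\Lambda k}\|f\|_0^2.
\]
\end{prop}

\begin{proof}
Let $s_j:=j\tau/k$, and let $H_j$ be the space $\mathcal C^0\cap\ker D$ with the norm $\|\cdot\|_{s_j}$. Let $D_j^*$ be the adjoint of $D\colon\mathcal C^{-1}\to\mathcal C^0$ for this norm. For $f\in H_j$ put $h:=(1+DD_j^*)^{-1}f$. Then
\begin{equation}\label{eq:resolvent}
f-h=DD_j^*h,\qquad Dh=0,\qquad\|h\|_{s_j}^2+\|D_j^*h\|_{s_j}^2\leq\|f\|_{s_j}^2.
\end{equation}
Thus $T_jf:=h$ defines a contraction $T_j\colon H_j\to H_{j+1}$ for $0\leq j<k$.

Choose $\zeta\in C_c^\infty(\Omega)$ equal to $1$ on $\{\psi\geq-M/2\}$. Passing from $s_j$ to $s_{j+1}$ multiplies the density by $e^{\tau\psi}$, so
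\[
\|h\|_{s_{j+1}}^2\leq\|\zeta h\|_{s_j}^2+e^{-\tau M/2}\|f\|_{s_j}^2.
\]
Since $|\iota|\leq1$, it follows from \eqref{eq:resolvent} that
\[
\sum_p\Bigl(\|\db(\zeta h_p)\|_{s_j}^2+\|\db^*_{s_j}(\zeta h_p)\|_{s_j}^2\Bigr)\leq C_\zeta\|f\|_{s_j}^2,
\]
with $C_\zeta$ independent of $j$ and $k$. In particular $\zeta h_p\in W^{1,2}$. Apply Lemma~\ref{lem:count} to each line bundle summand, with $\lambda=C_\zeta e^{\tau M/2}$. By \eqref{eq:delta}, we find that
\[
\|T_jf\|_{s_{j+1}}^2\leq2e^{-\tau M/2}\|f\|_{s_j}^2
\]
on a subspace of $H_j$ of codimension at most $N:=\delta_0^nk^n/n!$.

These subspaces vary with $j$, so we compare volumes, as in Horn's inequality \cite{Hor50}. Let $N':=\dim\mathcal E$. On any $N'$-dimensional subspace, the product of the squared singular values of $T_j$ is at most $(2e^{-\tau M/2})^{N'-N}$. This product is multiplicative under composition. Hence the smallest squared singular value of $T_{k-1}\cdots T_0$ on $\mathcal E$ is at most
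\[
(2e^{-\tau M/2})^{k(1-N/N')}\leq2^ke^{-\Lambda k}.
\]
Let $f=f^{(0)}\in\mathcal E$ be a corresponding singular vector, and put $f^{(j+1)}:=T_jf^{(j)}$. By \eqref{eq:resolvent}, the element $a:=\sum_{j<k}D_j^*f^{(j+1)}$ satisfies $f-Da=f^{(k)}$ and $\|a\|_\tau\leq k\|f\|_0$.
\end{proof}

\section{Potentials with prescribed growth at a point}

We now apply Proposition~\ref{prop:solve} to a Koszul complex and let $M$ tend to infinity. Let $\alpha,x,S$ be as in Theorem~\ref{thm:mult}, and let $u_0\in\alpha$ be smooth. For coordinates $z$ centered at $x$ and $\kappa\in\{1,2\}$, write
\[
P_t:=\{|z_1|\leq t,\ |z_2|\leq t^\kappa,\ \dots,\ |z_n|\leq t^\kappa\}.
\]

\begin{prop}\label{prop:potential}
Let $\gamma\geq0$ and $\delta>0$ satisfy $\delta^n>S$ and $\gamma+\kappa\delta<\varepsilon(\omega,x)$. For every small $\tau>0$ there are $V\in\PSH(X,u_0+2\tau\omega)$ and $C>0$ such that, for all small $t>0$,
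\begin{equation}\label{eq:growth}
\sup_{|z|\leq t}V\leq\gamma\log t^2+C,\qquad
\sup_{P_t}V\geq(\gamma+\kappa\delta)\log t^2-C.
\end{equation}
\end{prop}

\begin{proof}
Fix numbers $\gamma+\kappa\delta<d<c<\varepsilon(\omega,x)$ and $S^{1/n}<\delta_0<\delta$. The integral $I_p(u)$ is continuous in $u$ for the uniform norm. So we can choose forms
\[
u_p=u_0-p\omega+\ddc\varphi_p\qquad(1\leq p\leq n)
\]
for which \eqref{eq:delta} holds whenever $\tau$ is small. Fix such a $\tau$, and put $\varphi_0:=0$.

Take $K$ from Proposition~\ref{prop:barrier}. Fix finitely many coordinate balls $B_i'\Subset B_i$ such that the $B_i'$ cover $X$, where $B_0'\Subset B_0=\{|z|<R\}\Subset K$ are centered at $x$. Write $u_0=\ddc\rho_i$ and $\omega=\ddc\rho_i'$ near $\overline{B_i}$.

Let $M$ be large, with $\psi,U,\Omega,\Lambda$ as above. Lemma~\ref{lem:bundle}, applied to $u_0$ and to $\omega$, gives line bundles $L_k$ and $A_k$ on $U$. They have frames near $\overline{B_i}\cap\overline\Omega$ with weights $k\rho_i+O(1)$ and $k\rho_i'+O(1)$. From now on, \emph{$C$ denotes constants independent of $M$ and $k$}. We choose $k=k(M)\geq M$ so large that Proposition~\ref{prop:solve} applies, that constants depending only on $M$ and powers of $k$ are absorbed into $e^k$, and that the terms $O(1)/k$ tend to $0$ as $M\to\infty$.

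\smallskip
\noindent\emph{Step 1: sections of $A_k$.}
Let $d_k:=\lceil dk\rceil$, and take $g$ as in (iii) for the number $c$. Let $\theta_0\in C_c^\infty(B_0)$ equal $1$ on $\{|z|\leq R/2\}$. By (i), on the Stein set $\{\psi>-M+1\}$ there are sections $\xi_j$ of $A_k$ with
\[
\db\xi_j=z_j^{d_k}\db\theta_0,\qquad\int|\xi_j|^2e^{-kg}\leq e^{Ck}\qquad(1\leq j\leq n).
\]
The sections $\sigma_j:=\theta_0z_j^{d_k}-\xi_j$ are holomorphic, and $|\sigma_j|\leq e^{Ck}$ on $\Omega$ by the mean value inequality. Near $x$, the function $\xi_j$ is holomorphic and vanishes to order greater than $ck-n$. The Schwarz lemma gives $|\xi_j|\leq e^{Ck}|z|^{ck-n}$ for $|z|\leq R/4$. Since $c>d$, there is $r>0$, independent of $M$, such that $\{|z|\leq r\}\subset B_0'$ and, in the frame on $B_0$,
\begin{equation}\label{eq:sigma}
e^{-Ck}|z|^{d_k}\leq|\sigma|\leq2|z|^{d_k}\qquad(|z|\leq r),
\end{equation}
where $\sigma=(\sigma_1,\dots,\sigma_n)$.

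\smallskip
\noindent\emph{Step 2: an almost holomorphic section of $L_k$.}
For $0\leq p\leq n$ put
\[
F_p:=\textstyle\bigwedge^p\mathbb C^n\otimes L_k\otimes A_k^{-p},
\]
and let $\iota\colon F_p\to F_{p-1}$ be contraction with $\sigma$. Multiply the natural metric of $F_p$ by $e^{k(pC_1-\varphi_p)}$. Its line bundle summands then have curvature $ku_p+O(1)$. If $C_1$ is large, independently of $M$, then $|\iota|\leq1$ on $\Omega$.

We use the Bochner--Martinelli form in the formalism of \cite{And04}. Work in the frames on $B_0$, in the exterior algebra generated by the $d\bar z_j$ and a basis $e_j$ of $\mathbb C^n$. For $0<|z|<r$ put $b:=\sum\bar\sigma_je_j/|\sigma|^2$. Then $(\db+\iota)b=1+\db b$ is even, invertible and $(\db+\iota)$-closed, so
\[
(\db+\iota)\bigl(b\wedge(1+\db b)^{-1}\bigr)=1.
\]
Let $\theta\in C_c^\infty(\{|z|<r\})$ equal $1$ on $\{|z|\leq r/2\}$, and put $\Gamma:=\db\theta\wedge b\wedge(1+\db b)^{-1}$. Then
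\begin{equation}\label{eq:cocycle}
(\db+\iota)(\theta+\Gamma)=0.
\end{equation}
The components of $\Gamma$ are $F_p$-valued $(0,p)$-forms with $p\geq1$. Moreover $\Gamma\not\equiv0$, and $|\Gamma|\leq e^{Ck}$ by \eqref{eq:sigma} and Cauchy's estimates.

By \eqref{eq:cocycle}, the map $Q\mapsto Q\Gamma$ embeds the polynomials in $\mathcal C^0\cap\ker D$. Apply Proposition~\ref{prop:solve} to the image of
\[
\{z_1^{\lceil\gamma k\rceil}Q_0:\ \deg Q_0\leq\delta k\},
\]
which has dimension at least $\delta^nk^n/n!$. We obtain a polynomial $Q$ in this space, normalized so that its largest coefficient has modulus $1$, and $a\in\mathcal C^{-1}$, such that $h:=Q\Gamma-Da$ satisfies
\[
\|a\|_\tau\leq e^{Ck},\qquad\|h\|_\tau^2\leq e^{(C-\Lambda)k}.
\]
Consider the section $s:=\theta Q-\iota a_1$ of $F_0=L_k$. The sum $s+h=Q(\theta+\Gamma)-(\db+\iota)a$ is $(\db+\iota)$-closed, so $\db s=-\iota h_1$. Therefore
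\[
\|s\|_\tau\leq e^{Ck},\qquad\|\db s\|_\tau^2\leq e^{(C-\Lambda)k}.
\]

\smallskip
\noindent\emph{Step 3: local psh functions.}
Apply (i) on the Stein set $B_i\cap\Omega$, in the given frame, with the weight $-k\tau\psi$. We get holomorphic functions $s_i$ such that
\begin{equation}\label{eq:si}
\int_{B_i\cap\Omega}|s_i-s|^2e^{k\tau\psi}\leq e^{(C-\Lambda)k}.
\end{equation}
Let $\Omega':=\{\psi>-M+3\}$. As $\psi+\rho_i'$ is pluriharmonic on $B_i\cap\Omega$, the mean value inequality gives
\begin{equation}\label{eq:pointwise}
|s_i|^2e^{k\tau\psi}\leq e^{Ck}\ \text{ on }B_i'\cap\Omega',\qquad
|s_i-s_j|^2e^{k\tau\psi}\leq e^{(C-\Lambda)k}\ \text{ on }B_i'\cap B_j'\cap\Omega'.
\end{equation}
In the second inequality $s_i$ and $s_j$ are regarded as sections of $L_k$.

To cross $\partial\Omega'$ we add a small multiple of the barrier $\psi$ and take a maximum; for this type of gluing see \cite[Lemma 4.1]{NPSWZ26}. The function
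\[
v_i:=\tfrac1k\log|s_i|^2+2\tau(\psi+\rho_i')
\]
is psh on $B_i'\cap\Omega'$ and satisfies $v_i\leq C+\tau\psi$. Since $\Lambda\leq\tau M/2$, we have $v_i<-\Lambda/2$ near $\partial\Omega'$ when $M$ is large. Hence $V_i:=\max\{v_i,-\Lambda/2\}$, extended by $-\Lambda/2$, is psh on all of $B_i'$, and $V_i\leq C$.

Put $\varrho_i:=\rho_i+2\tau\rho_i'$. Up to a term tending uniformly to $0$, the function $v_i-\varrho_i$ equals $\frac1k\log|s_i|^2_{L_k}+2\tau\psi$. Also $\Lambda\to\infty$ as $M\to\infty$. So \eqref{eq:pointwise} shows that, for each fixed $T>0$,
\begin{equation}\label{eq:compatible}
\max\{V_i-\varrho_i,-T\}-\max\{V_j-\varrho_j,-T\}\longrightarrow0
\end{equation}
uniformly on $B_i'\cap B_j'$ as $M\to\infty$.

\smallskip
\noindent\emph{Step 4: passage to the limit.}
On $B_0$ we have $\psi\geq-C_0$, so weighted and unweighted norms there differ by a factor at most $e^{Ck}$. Near $x$ we have $s-Q=-\iota a_1$. By \eqref{eq:sigma} and \eqref{eq:si}, for small $t$,
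\[
\|s_0-Q\|_{L^2(|z|<2nt)}\leq e^{Ck}\bigl(t^{dk}+e^{-\Lambda k/2}\bigr).
\]
On the other hand, the monomials are orthogonal on $P_t$, and hence
\[
\|Q\|_{L^2(P_t)}\geq e^{-Ck}t^{(\gamma+\kappa\delta)k+2n+1},\qquad
\|Q\|_{L^2(|z|<2nt)}\leq e^{Ck}t^{\gamma k}.
\]
Since $d>\gamma+\kappa\delta$, there is $t_0>0$, independent of $M$, with the following property: for each $t<t_0$ and all large $M$, we have $\|s_0-Q\|_{L^2(P_t)}\leq\frac12\|Q\|_{L^2(P_t)}$. It follows that, for $t<t_0$,
\begin{equation}\label{eq:limit}
\limsup_{M\to\infty}\sup_{|z|\leq t}V_0\leq\gamma\log t^2+C,\qquad
\liminf_{M\to\infty}\sup_{P_t}V_0\geq(\gamma+\kappa\delta)\log t^2-C.
\end{equation}

Along a subsequence, each $V_i$ either converges in $L^1_{\rm loc}(B_i')$ to a psh function $V_i^\infty$ or tends locally uniformly to $-\infty$. The second alternative is excluded for $i=0$ by \eqref{eq:limit}, and then for all $i$ by \eqref{eq:compatible} and the connectedness of $X$. By \eqref{eq:compatible} again, the functions $V_i^\infty-\varrho_i$ agree on overlaps. They define $V\in\PSH(X,u_0+2\tau\omega)$. The upper bound in \eqref{eq:limit} passes to the limit directly, and the lower bound does so by Hartogs' lemma. This gives \eqref{eq:growth}.
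\end{proof}

\section{Proofs of the main theorems}

It remains to read off Lelong numbers from Proposition~\ref{prop:potential}.

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $S^{1/n}<\delta<\varepsilon(\omega,x)$, and apply Proposition~\ref{prop:potential} with $\gamma=0$ and $\kappa=1$. For every small $\tau$, the class $\alpha+2\tau\omega$ contains a positive current whose Lelong number at $x$ is at most $\delta$. Thus $\alpha$ is pseudoeffective and $\nu(\alpha,x)\leq\delta$. Let $\delta$ decrease to $S^{1/n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $S=0$, so $\alpha$ is nef by Theorem~\ref{thm:mult} and (ii). Fix $x\in X$ and $0<\gamma<\varepsilon(\omega,x)$. With the notation of (iii), put
\[
\widetilde\alpha:=\mu^*\alpha-\gamma E,\qquad\widetilde\omega:=\mu^*\omega-\gamma E.
\]
The class $\widetilde\omega$ is K\"ahler. We show that $\widetilde\alpha$ is nef.

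Let $p\in E$. Choose coordinates at $x$ such that $p$ is the origin of the chart $\mu(y)=(y_1,y_1y_2,\dots,y_1y_n)$. Apply Proposition~\ref{prop:potential} with $\kappa=2$ and with $\delta,\tau$ small. By the first inequality in \eqref{eq:growth},
\[
T:=\mu^*(u_0+2\tau\omega+\ddc V)-\gamma[E]
\]
is a positive current in $\widetilde\alpha+2\tau\mu^*\omega$. A psh function attains its maximum over $P_t$ on the distinguished boundary, which is the image of the torus $\{|y_1|=\dots=|y_n|=t\}$. By the second inequality in \eqref{eq:growth}, the supremum of $V\circ\mu-\gamma\log|y_1|^2$ on this torus is at least $2\delta\log t^2-C$. Hence $\nu(T,p)\leq2\delta$. As $\delta$ and $\tau$ are arbitrarily small, $\widetilde\alpha$ is pseudoeffective and $\nu(\widetilde\alpha,\cdot)=0$ on $E$.

Let $t>0$. By (ii), the class $\widetilde\alpha+t\widetilde\omega$ contains a positive current with bounded potentials near $E$. Write its push-forward as $\omega_t+\ddc V_t$, where $\omega_t$ is a K\"ahler form in $\alpha+t\omega$. Then $V_t=(1+t)\gamma\log|z|^2+O(1)$ near $x$. Outside a small ball about $x$, replace $V_t$ by $\max\{V_t,-A\}$, with $A$ so large that nothing changes near the boundary of the ball. The new function is $\omega_t$-psh and locally bounded off $x$. Pulling back and subtracting $(1+t)\gamma[E]$, we obtain a positive current in $\widetilde\alpha+t\widetilde\omega$ with bounded potentials everywhere. This class is therefore nef, and so is its limit $\widetilde\alpha$.

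We have proved that $\varepsilon(\alpha,x)\geq\varepsilon(\omega,x)$. Let $Y\ni x$ be irreducible of dimension $j>0$, with strict transform $\widetilde Y$. Then
\[
\int_Y\alpha^j=\int_{\widetilde Y}\widetilde\alpha^j+\gamma^j\operatorname{mult}_xY>0.
\]
Since $x$ is arbitrary, $\alpha$ is K\"ahler by (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:serre}]
A K\"ahler form $u$ has $I_q(u)=0$ for $q>0$, and the K\"ahler cone is open. So (a) implies (b), which implies (c). If (c) holds, Theorem~\ref{thm:main} applies to the K\"ahler form $t\omega$ for small $t>0$, and gives (a).
\end{proof}

\end{document}
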